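\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ord}{\operatorname{ord}}

\title{Translational Weingarten surfaces in Euclidean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all Weingarten surfaces in Euclidean 3-space that are sums of two curves, with no assumption on the shape of the curves or on the relation between the curvatures. A surface of this kind with nonvanishing Gaussian curvature is minimal, a paraboloid of revolution, or the sum of two circular helices with parallel axes. The proof combines an algebraic separation of variables with an expansion along a complex parabolic curve of the surface.
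\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

We classify the translational Weingarten surfaces in Euclidean space. The generating curves may be arbitrary space curves, and the curvature relation is not prescribed. Apart from cylinders and minimal surfaces, the list consists of the paraboloid of revolution and the sums of two circular helices with parallel axes (Theorem~\ref{th-main}).

A \emph{translational surface} is swept out by one curve sliding along another. A \emph{Weingarten surface} is one whose mean curvature $H$ and Gaussian curvature $K$ are functionally dependent. Each property is useful in the design of curved structures: the first provides meshes with parallelogram faces, and the second reduces the number of different panel shapes (cf.~\cite[Section~1]{YSP}). It is natural to ask which surfaces have both. The same question for ruled and for channel surfaces was answered long ago. For translational surfaces, to our knowledge, answers have been available only for planar generating curves or for particular relations.

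Our starting point is an argument of Yorov, Skopenkov, and Pottmann \cite[Section~7]{YSP}. They freeze one parameter of a translational surface and read the curvature equation as an algebraic curve in a plane whose coordinates are derivatives of the other generating curve. If this algebraic curve is irreducible, then it cannot depend on the frozen parameter. We use the idea in a more general form: the Weingarten equation holds on the whole product of the Zariski closures of the jets of the two curves.

This allows us to leave the given piece of the surface and move to a parabolic curve, which may exist only in the complex domain. (In a similar spirit, a ruled surface is extended up to its contour in \cite[Section~5.2]{YSP}.) In the first three orders of expansion along that curve, the unknown relation enters only through a few constants. The resulting equations can be analyzed by hand; see Sections~\ref{sec-parabolic} and~\ref{sec-torsion}.

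\subsection{Previous work}

\textbf{Arbitrary relation.} Ruled Weingarten surfaces were found by Beltrami and Dini \cite{Beltrami,Dini}, and channel ones by Havl\'{\i}\v{c}ek (see \cite[Section~4.1]{YSP}). The result closest to ours is due to Dillen, Goemans, and Van de Woestyne \cite{DGV}. With the help of computer algebra, they showed that a Weingarten graph $z=f(x)+g(y)$ is a plane, a cylinder, Scherk's surface, or an elliptic paraboloid. Here the generating curves lie in orthogonal planes. Bueno and L\'opez \cite{BL} gave a shorter proof for relations linear in $H$ and $K$. Curves in two non-orthogonal planes were studied in \cite{JLL}.

\textbf{Prescribed relation.} Minimal translational surfaces go back to Scherk and Lie. Those generated by space curves were described by L\'opez and Perdomo \cite{LP} and by Hasanis and L\'opez \cite{HL-min}. Flat translational surfaces are cylinders \cite{LM}, and there are no others with $K=\const$ \cite{HL-K}. For $H=\const\ne0$, only the circular cylinder occurs if the curves lie in orthogonal planes \cite{Liu}, or if one of them is planar \cite{H19}. See also the later paper \cite{H21}, which we have not been able to consult; we claim no priority for the special case $H=\const$. The work \cite{YSP} treats the relation $H^2/K=\const$ in isotropic geometry when one curve is planar.

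\textbf{Methods.} The form of the Gauss--Codazzi equations that we use is taken from \cite[Section~2]{HL-K}. Passing to generic solutions by means of formal Taylor series is a standard device of differential algebra \cite{Kolchin}. Extracting global information from points on the absolute conic is familiar from the study of integrable billiards \cite{BM,Gl}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Translational surfaces and their curvatures}

Let $\alpha(u)$ and $\beta(v)$ be $C^\infty$ curves in $\R^3$, defined on intervals and parameterized by arc length. Assume that their tangents $a:=\alpha_u$ and $b:=\beta_v$ are never parallel. Then $r(u,v)=\alpha(u)+\beta(v)$ is a \emph{translational surface}. It is \emph{Weingarten} if $dH\wedge dK=0$. We write $h:=2H$.

Let $\phi$ be the angle from $a$ to $b$, let $s:=\sin\phi$, and let $N:=a\times b/s$ be the unit normal. Put $a^\perp:=N\times a$, $b^\perp:=N\times b$, $l:=N\cdot a_u$, and $n:=N\cdot b_v$. Then
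\begin{equation}\label{eq-hK}
h=\frac{l+n}{s^2},\qquad K=\frac{ln}{s^2},\qquad a_u=lN-\phi_u a^\perp,\qquad b_v=nN+\phi_v b^\perp,
\end{equation}
and the Codazzi and Gauss equations are \cite[Section~2]{HL-K}
\begin{equation}\label{eq-GC}
l_v=n\phi_u/s,\qquad n_u=l\phi_v/s,\qquad \phi_{uv}=-ln/s.
\end{equation}
If $K\neq0$, then the curvatures $\kappa_1(u)$ and $\kappa_2(v)$ of the two curves are nonzero. Write $(\phi_u,l)=\kappa_1(\cos\theta_1,\sin\theta_1)$ and $(\phi_v,n)=\kappa_2(\cos\theta_2,\sin\theta_2)$. Then
\begin{equation}\label{eq-theta}
\theta_{1u}=\tau_1-l\cot\phi,\qquad \theta_{1v}=n/s,\qquad \theta_{2v}=\tau_2-n\cot\phi,\qquad \theta_{2u}=l/s,
\end{equation}
where $\tau_1(u)$ and $\tau_2(v)$ are the torsions of the curves, up to sign.

The curvatures can also be written in homogeneous form. Let $e$ and $f$ be nonzero multiples of $a$ and $b$. Put
\[
E:=e\cdot e,\quad G:=f\cdot f,\quad W:=EG-(e\cdot f)^2,\quad P:=E\det(e,f,a_u),\quad Q:=G\det(e,f,b_v).
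\]
Then
\begin{equation}\label{eq-hom}
s^2=\frac{W}{EG},\qquad l=\frac{P}{E\sqrt W},\qquad n=\frac{Q}{G\sqrt W},\qquad h=\frac{GP+EQ}{W^{3/2}},\qquad K=\frac{PQ}{W^2}.
\end{equation}

\begin{example}\label{ex}
The paraboloid of revolution
\begin{equation}\label{eq-paraboloid}
r(u,v)=\bigl(u,\ v,\ c(u^2+v^2)\bigr),\qquad c>0,
\end{equation}
is the sum of two parabolae. The surface
\begin{equation}\label{eq-helices}
r(u,v)=\begin{bmatrix}\rho_1\cos u+\rho_2\cos v\\ \rho_1\sin u+\rho_2\sin v\\ c_1u+c_2v\end{bmatrix},\qquad \rho_1,\rho_2>0,\quad (c_1,c_2)\ne(0,0),
\end{equation}
is the sum of two helices with parallel axes, one of which may be a circle. (In these two formulas $u$ and $v$ are not arc lengths.) On~\eqref{eq-helices}, the shift $(u,v)\mapsto(u+t,v+t)$ is induced by a helical motion or a rotation. Thus both surfaces are invariant under a one-parameter group of motions, hence are Weingarten.
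\end{example}

\subsection{Separation of variables}\label{sec-sep}

Fix a point of a translational Weingarten surface where $K\ne0$, say $u=v=0$. In all the lemmas below, $\alpha$ and $\beta$ are replaced by their Taylor series at this point. We say that the surface has
\begin{itemize}
\item \emph{type} (M) if $h=0$;
\item \emph{type} (H) if $\kappa_1,\kappa_2,\tau_1,\tau_2$ are constant and the axes of the resulting helices or circles are parallel;
\item \emph{type} (P) if the two curves are congruent, as a pair, to the parabolae of~\eqref{eq-paraboloid}.
\end{itemize}

Let $\F\subset\C((u))$ be the field generated over $\C$ by $\kappa_1$, the coordinates of $a$, and all their derivatives. Define $\G\subset\C((v))$ in the same way for $\beta$. An element of the algebraic closure $\overline\F$ with zero derivative belongs to $\C$. The fields $\F$ and $\G$ are linearly disjoint over $\C$, because they consist of series in different variables. By~\eqref{eq-hom}, after clearing denominators the Weingarten equation has the form $\sum f_ig_i=0$ with $f_i\in\F$ and $g_i\in\G$. Thus \emph{it is an identity in $\F\otimes_\C\G$, and it survives any $\C$-algebra homomorphisms applied to $\F$ and to $\G$ separately.} This is our version of the argument from \cite[Section~7]{YSP}.

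View $a$ and $b$ as points of the projective plane. Their Zariski closures $V_1$ and $V_2$ over $\C$ are the \emph{indicatrices}. Each is an irreducible real algebraic curve or the whole plane. A point $f$ is \emph{absolute} if $f\cdot f=0$.

If $V_2$ is a curve and $f^*$ is the coordinate vector of its tangent line at $f$, then $Q=q\,f^*\!\cdot e$, where $q$ depends on $v$ only. Likewise $P=p\,e^*\!\cdot f$ if $V_1$ is a curve. Suppose that $q$ is algebraic over $\C(V_2)$. Near a smooth point of $V_2$ we choose $f$ and $f^*$ regular and nonvanishing. We say that $q$ has a \emph{zero} or a \emph{pole} at the point if one of its branches does. Since $\beta$ is real, the set of zeros is invariant under complex conjugation.

\begin{lemma}\label{l-leading}
Let $V_2$ be a curve and let $q$ be algebraic over $\C(V_2)$. Expand a branch of $q$ in a local coordinate $y$ at a smooth point $f_0\in V_2$. Suppose that $h=h_*y^i+\dots$ and $K=K_*y^j+\dots$ with nonzero $h_*,K_*\in\overline\F$. Then $h_*^j/K_*^i$ is constant. In particular, if $V_1$ is not a line, then
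\begin{align}
P|_{f=f_0}&=\const\cdot W^{3/2}|_{f=f_0}&&\text{if $f_0$ is a non-absolute zero of $q$},\label{eq-zero}\\
P|_{f=f_0}&=\const\cdot E\,W^{1/2}|_{f=f_0}&&\text{if $f_0$ is a pole of $q$}.\label{eq-pole}
\end{align}
\end{lemma}

\begin{proof}
The coefficient of $y^{i+j-1}$ in $h_uK_y-h_yK_u=0$ is $jh_{*u}K_*-ih_*K_{*u}$, which gives the first claim. If $V_1$ is not a line, then $P$, $W$, and $f^*\!\cdot e$ are nonzero at $f=f_0$. At a non-absolute zero of $q$ we have $i=0<j$, so $h_*=GP/W^{3/2}$ is constant. At a pole we have $i=j<0$, so $K_*/h_*=P/(E\sqrt W)$ is constant.
\end{proof}

\begin{lemma}\label{l-helices}
If $dK\ne0$ and $dK\wedge d\phi=0$, then the surface has type \textup{(H)}.
\end{lemma}

\begin{proof}
Since $\phi_{uv}\neq0$, both $\phi_u$ and $\phi_v$ are nonzero. Call $g$ a \emph{function of $\phi$} if $dg=g_\phi\,d\phi$ for some $g_\phi$; then $g_\phi$ is a function of $\phi$ too. By assumption $h$ and $K$ are functions of $\phi$. Hence so are $l$, $n$, and $\Phi:=-ln/s$. By~\eqref{eq-GC}, so is $\mu:=\phi_u/\phi_v=sl_\phi/n$.

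Put $\lambda:=\mu_\phi/\mu$. Differentiating $\phi_u=\mu\phi_v$ in $v$ gives $\phi_{vv}=\Phi/\mu-\lambda\phi_v^2$. Differentiate this in $u$ and compare with $\phi_{uvv}=\Phi_\phi\phi_v$. The result is $3\lambda\Phi+\mu\lambda_\phi\phi_v^2=0$. If $\lambda\ne0$, then $\phi_v$ is a function of $\phi$, so $\phi_{uv}=\mu\phi_{vv}$, and $\lambda=0$ after all. Thus $\mu$ is constant.

Now $\partial_u-\mu\partial_v$ annihilates $\phi$, $l$, $n$ and their derivatives. Hence it annihilates $\kappa_1,\kappa_2,\tau_1,\tau_2$, which are therefore constant. So $a_u=\omega_1\times a$ and $b_v=\omega_2\times b$ with constant vectors $\omega_1,\omega_2$ along the axes. We get $0=(\partial_u-\mu\partial_v)(a\cdot b)=s\,N\cdot(\omega_1+\mu\omega_2)$. Since $K\ne0$, this forces $\omega_1=-\mu\omega_2$.
\end{proof}

\section{Translational Weingarten surfaces}\label{sec-main}

\subsection{Classification}

\begin{theorem}\label{th-main}
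A translational surface with nowhere vanishing Gaussian curvature is a Weingarten surface if and only if it is minimal or congruent to a subset of one of the surfaces~\eqref{eq-paraboloid} and~\eqref{eq-helices}. In the non-minimal case, the generating curves are the parametric curves of~\eqref{eq-paraboloid} or~\eqref{eq-helices}.
\end{theorem}

\begin{remark}
The minimal surfaces in the theorem are listed in \cite{HL-min}, and translational surfaces with $K\equiv0$ are cylinders \cite{LM}. By analytic continuation, an analytic translational Weingarten surface is therefore a cylinder, minimal, or congruent to a subset of~\eqref{eq-paraboloid} or~\eqref{eq-helices}, with no assumption on $K$.
\end{remark}

The proof is split into six cases, with one lemma for each. In the first two, $V_1\cup V_2$ is a conic; in the others it is not.
\begin{enumerate}
\item $V_1$ and $V_2$ are two lines (Lemma~\ref{l-lines}).
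\item $V_1=V_2$ is a smooth conic (Lemma~\ref{l-conic}).
\item $\tau_1$ is nonconstant, and cases 4 and 5 do not apply (Lemma~\ref{l-two}).
\item $\tau_1$ is nonconstant, and $V_2$ is a line (Lemma~\ref{l-planar}).
\item $\tau_1$ is nonconstant, and $V_1=V_2$ is a cubic (Lemma~\ref{l-cubic}).
\item Both torsions are constant (Lemma~\ref{l-constant}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th-main} modulo the lemmas]
The ``if'' part follows from Example~\ref{ex}. Conversely, the six cases are exhaustive up to exchanging $\alpha$ and $\beta$. The lemmas show that cases 3--5 do not occur, and that at each point the Taylor series have type (M), (H), or (P).

The set of points of each type is closed. Type (P) excludes the other two, so its set is also open. If this set is nonempty, we get~\eqref{eq-paraboloid}. Otherwise, suppose that the surface is not minimal, and take a component of the open set where the type is not (M). All its points have type (H), so it is a piece of one non-minimal surface~\eqref{eq-helices}. The latter is analytic, so the Taylor series of $h$ is nonzero at the boundary points of the component as well. Thus the component is closed and is the whole domain.
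\end{proof}

\subsection{Geometry of the surfaces}

Parameterize the helices of~\eqref{eq-helices} by arc length. Then $a_u=m_1(0,0,1)\times a$ and $b_v=m_2(0,0,1)\times b$ for some constants $m_1,m_2$, and the third coordinates $a_3,b_3$ are constant. With $e=a$, $f=b$, and $c:=\cos\phi$, we get
\begin{equation}\label{eq-relation}
P=m_1(a_3c-b_3),\qquad Q=m_2(a_3-b_3c),\qquad h=\frac{P+Q}{(1-c^2)^{3/2}},\qquad K=\frac{PQ}{(1-c^2)^2}.
\end{equation}
This is the Weingarten relation in parametric form. The surface is rotational if $c_1+c_2=0$, and is a helicoid if the two helices coincide.

\begin{corollary}
Let a translational surface satisfy $\lambda H+\mu K=\nu$ for some constants not all zero. Then it is minimal or flat.
\end{corollary}

\begin{proof}
Suppose that $K\ne0$ at some point, and apply Theorem~\ref{th-main} near it. In~\eqref{eq-relation}, $K$ is a nonconstant rational function of $c$, while $h$ is zero or irrational. Hence $1,h,K$ are linearly independent unless $h=0$. On~\eqref{eq-paraboloid} they are proportional to $1$, $(W+1)W^{-3/2}$, $W^{-2}$ for a nonconstant $W$, so they are independent too. Thus the surface is minimal near the point. A minimal surface cannot have constant $K\neq0$, so $\mu=\nu=0$, and the relation is $H=0$.
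\end{proof}

\section{Indicatrices on a conic}\label{sec-conic}

Here $V_1\cup V_2$ is a conic. Since $K\ne0$, it is not a single line.

If $V_1$ and $V_2$ are lines, then the curves lie in two planes meeting at an angle $\omega\in(0,\pi)$. Take a unit vector $e_0$ along the intersection, and unit vectors $e_1,e_2\perp e_0$ in the two planes. Put $e=e_1+\xi e_0$ and $f=e_2+\eta e_0$. With suitably normalized $e^*$ and $f^*$,
\begin{equation}\label{eq-lines}
P=p,\quad Q=q,\quad E=1+\xi^2,\quad G=1+\eta^2,\quad W=\sin^2\omega+\xi^2+\eta^2-2\xi\eta\cos\omega.
\end{equation}

If $V_1=V_2$ is smooth, take a real quadratic parameterization $e=e(\xi)$, $f=e(\eta)$. Then
\begin{equation}\label{eq-conic}
P=p\,(\xi-\eta)^2,\qquad Q=q\,(\xi-\eta)^2,\qquad W=(\xi-\eta)^2U(\xi,\eta).
\end{equation}
The polynomial $U$ is symmetric and biquadratic, has no factor depending on one variable only, and is positive at real points. In this case we treat polynomials as binary forms, so the value $\infty$ plays no special role. The quantities $p$ and $q$ are homogeneous of degree $4$, like $E$ and $G$.

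In both cases $dK\ne0$. Also, by~\eqref{eq-hK} and~\eqref{eq-hom}, $h^2s^2/K=(l+n)^2/(ln)$ and $l/n=Gp/(Eq)$. So Lemma~\ref{l-helices} gives:
\begin{equation}\label{eq-prop}
\text{if $p/E$ and $q/G$ are constant, then the surface has type (M) or (H).}
\end{equation}

\begin{lemma}\label{l-algebraic}
Either the surface has type \textup{(H)}, or $p$ and $q$ are algebraic functions of $\xi$ and $\eta$ respectively.
\end{lemma}

\begin{proof}
Assume that $q$ is transcendental over $\C(\eta)$. Write $h=h_1+qh_2$ and $K=qlh_2$, where $h_1:=l/s^2$ and $qh_2:=n/s^2$. The functions $l,h_1,h_2$ do not involve $q$. The equation $dh\wedge dK=0$, divided by $q$, takes the form
\begin{equation}\label{eq-moebius}
h_2\,(l\,h_{1\xi}-q\,h_2l_\xi)\,\frac{q_\eta}{q}=N_0+N_1q,
\end{equation}
where $N_0$ and $N_1$ do not involve $q$ either, and $l_\xi\neq0$. So $q_\eta/q$ lies in both $\F(\eta,q)$ and $\G$, hence in $\C(\eta,q)$.

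Suppose first that this fraction depends on $q$. Then its pole $q_*$ lies in $\C(\eta)$. Since $h_1/h_2=Gp/E$, we get
\[
R(\eta):=\frac{q_*}{G}=\frac pE\cdot\frac{(\log h_1)_\xi}{(\log l)_\xi}\in\C(\eta).
\]

In case~\eqref{eq-conic}, the last fraction equals $-1$ for $\eta=\xi$ and equals $3$ for $U=0$. Thus $R(\xi)=-p/E\neq0$, and $R(\eta)=-3R(\xi)$ on the curve $U=0$. This curve is symmetric, so $R=9R$, a contradiction.

In case~\eqref{eq-lines}, put $\pi:=(\log(p/E))_\xi$. Then
\[
R=\frac pE\cdot\frac{(2\pi+4\xi/E)W-3W_\xi}{2\pi W-W_\xi}.
\]
This fractional linear function of $W/W_\xi$ degenerates only for $\pi=\xi/E$. Then $R=3p/E$ would be constant and $\pi=0$, which is absurd. So $R$ is nonconstant. If $\cos\omega\ne0$, then $W/W_\xi$ has poles at $\eta=\infty$ and $\eta=\xi/\cos\omega$, giving the impossible equality $R(\xi/\cos\omega)=R(\infty)$. So $W=1+\xi^2+\eta^2$, and $R$ is a nonconstant fractional linear function of $\eta^2$. Setting $W=0$, we see that $p/E$ is a nonconstant fractional linear function of $\xi^2$. On the other hand, let $\eta^2=c$ be the pole of $R$. Then $\pi=\xi/(1+\xi^2+c)$, or $\pi=0$ if $c=\infty$. So $p/E$ is proportional to $\sqrt{1+\xi^2+c}$ or constant, a contradiction.

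Therefore $q_\eta/q\in\C(\eta)$, and the terms of degrees $0$ and $1$ in $q$ in~\eqref{eq-moebius} cancel separately. This means that $dh_1\wedge dK=d(qh_2)\wedge dK=0$. Since $s^2=K/(h_1\cdot qh_2)$, Lemma~\ref{l-helices} applies. The argument for $p$ is the same.
\end{proof}

In the next two proofs we may thus assume that $p$ and $q$ are algebraic. The letter $C$ denotes various constants.

\begin{lemma}\label{l-lines}
If $V_1$ and $V_2$ are lines, then the surface has type \textup{(M)}, \textup{(H)}, or \textup{(P)}.
\end{lemma}

\begin{proof}
Let a branch of $q$ behave as $c\eta^m$ at infinity, where $c\neq0$. Then $K\sim cp\,\eta^{m-4}$, and the leading term of $h$ is that of $p\,\eta^{-1}+cE\eta^{m-3}$, unless these summands cancel. Lemma~\ref{l-leading} gives
\begin{equation}\label{eq-three}
p=C\ \ (m<2),\qquad (p+cE)^2=Cp\ \ (m=2),\qquad p^{m-3}=CE^{m-4}\ \ (m>2).
\end{equation}
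Here $m\neq3$, and for $m=2$ the cancellation corresponds to $C=0$.

Let us exclude the case $m=2$, $C\ne0$. In this case $p\sim-c\xi^2$ at infinity, so by symmetry $(q-cG)^2=C'q$ for some constant $C'$. Also $p$ has a double zero at one of the points $\xi=\pm i$. There $W=\ell^2$ with $\ell:=\eta\mp i\cos\omega$. In the coordinate $y:=\xi\mp i$, the leading terms of $h$ and $K$ are proportional to $yq/\ell^3$ and $y^2q/\ell^4$. By Lemma~\ref{l-leading}, $q=\const\cdot\ell^2$. Then $(q-cG)^2=C'q$ forces $\ell$ to divide $G$, which is false because $|\cos\omega|<1$.

Hence $p=CE^{j}$ and, by symmetry, $q=C'G^{j'}$ for some rational $j,j'$. By~\eqref{eq-three} with $m=2j'$,
\[
j=0\ \ (j'<1),\qquad j=1\ \ (j'=1),\qquad j=1+\frac1{3-2j'}\ \ (j'>1),
\]
and the same holds with $j$ and $j'$ exchanged. If $j'>1$, then $j>1$, hence $j'<3/2$ and $j>2$. But by symmetry $j<3/2$, a contradiction. So $j=j'=1$ or $j=j'=0$. In the first case we apply~\eqref{eq-prop}.

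In the second case $p$ and $q$ are constant, and the Weingarten equation is $d(Gp+Eq)\wedge dW=0$. It reads $q\xi(\eta-\xi\cos\omega)=p\eta(\xi-\eta\cos\omega)$. Thus $\cos\omega=0$ and $p=q$. In the orthonormal frame $e_1,e_2,e_0$, the surface is the graph of a sum of two functions of one variable, with second derivatives $p$ and $q$. This is type (P).
\end{proof}

\begin{lemma}\label{l-conic}
If $V_1=V_2$ is a smooth conic, then the surface has type \textup{(M)} or \textup{(H)}.
\end{lemma}

\begin{proof}
By~\eqref{eq-conic}, $K=pq/U^2$ and $h=(Gp+Eq)/((\xi-\eta)U^{3/2})$. Since $q$ has positive degree, it has a zero.

First we describe the effect of an absolute zero $\eta_0$. Put $y:=\eta-\eta_0$, and let $q\sim cy^j$ and $G\sim c_1y^i$. Here $i\in\{1,2\}$, because $G$ is a real quartic without real roots. We have $U(\xi,\eta_0)=\ell(\xi)^2$ for a linear form $\ell$. Its root is the second point of the conic on the tangent to the absolute at $\eta_0$, so it is either $\eta_0$ or a non-absolute point. The leading term of $K$ is $cy^jp/\ell^4$. That of $h$ comes from $(c_1y^ip+cy^jE)/((\xi-\eta_0)\ell^3)$. Lemma~\ref{l-leading} gives
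\begin{equation}\label{eq-abs}
p=C(\xi-\eta_0)^{m}\ell^{4-m},\ \ m:=\frac j{j-i}\quad(j>i),\qquad\qquad p=\frac{E\ell}{\ell_1}\quad(j\le i),
\end{equation}
where $\ell_1$ is a linear combination of $\ell$ and $\xi-\eta_0$. Indeed, for $j<i$ we get $p=CE\ell/(\xi-\eta_0)$. For $j=i$ we get $c_1p+cE=C(\xi-\eta_0)p/\ell$, with $C=0$ if the leading terms cancel.

Next, suppose that $q$ has a non-absolute zero $\eta_0$. By~\eqref{eq-zero},
\[
p^2=C(\xi-\eta_0)^2U(\xi,\eta_0)^3.
\]
The multiplicities modulo $3$ show that $p$ determines $\eta_0$. So $\eta_0$ is the only non-absolute zero of $q$, and hence is real. It is also a zero of $p$, so by symmetry $q^2=C'(\eta-\eta_0)^2U(\eta,\eta_0)^3$. The quadratic $U(\eta,\eta_0)$ has two simple non-real roots. They are zeros of $q$ of order $3/2$ and must be absolute. Then~\eqref{eq-abs} with $j=3/2$ shows that $p$ is rational, contradicting the displayed formula.

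So all zeros of $q$ are absolute, and the same holds for $p$. Apply~\eqref{eq-abs} to a zero $\eta_0$ of $q$. If $j>i$, then $p$ vanishes at $\eta_0$ but not at the conjugate point, which is impossible. If $j\le i$, then $\ell_1$ is proportional to $\ell$, as otherwise $p$ has a non-absolute zero. Thus $p/E$ is constant. By symmetry so is $q/G$, and~\eqref{eq-prop} applies.
\end{proof}

\section{Parabolic curves}\label{sec-parabolic}

From now on $V_1\cup V_2$ is not a conic. Then one of the curves is non-planar, and we assume that $\tau_1\neq0$.

\subsection{Continuation to a parabolic curve}

Fix an algebraically closed field $\Omega\supset\F$ of uncountable transcendence degree. For an embedding $\iota\colon\G\to\Omega$ over $\C$, consider the maps
\[
\F\to\Omega[[u]],\quad g\mapsto\sum_j g^{(j)}\frac{u^j}{j!},\qquad\qquad \G\to\Omega[[v]],\quad g\mapsto\sum_j\iota(g^{(j)})\frac{v^j}{j!}.
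\]
Here the coefficients are regarded as scalars, and $u,v$ are new variables. The maps are injective ring homomorphisms commuting with differentiation. They take $a$ and $b$ to the tangents of two formal curves over $\Omega$, which satisfy exactly the same algebraic differential equations over $\C$ as the original ones. By Section~\ref{sec-sep}, the new pair satisfies the Weingarten equation. We keep the same notation for it, and ``constant'' now allows values in $\Omega$. Note that the first curve does not depend on $\iota$.

We call the new pair a \emph{parabolic continuation} if $s\neq0$, $l=0$, and $n\ne0$ at $u=v=0$. Its \emph{base point} is the point $\iota(b)$ of the projective plane over $\Omega$.

\begin{lemma}\label{l-base}
Parabolic continuations exist. The number of their base points is $\deg V_2$ if $V_2$ is a curve other than $V_1$, is $\deg V_2-2$ if $V_1=V_2$ is a curve, and is infinite if $V_2$ is the plane.
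\end{lemma}

\begin{proof}
Let $a^*$ and $b^*$ be the lines with coordinates $a\times a_u$ and $b\times b_v$. The conditions at the origin mean that $\iota(b)$ lies on $a^*$, differs from $a$, and $\iota(b^*)\ne a^*$. (Then $s\neq0$, because $(a\times a_u)^2=\kappa_1^2\ne0$.) Since $\tau_1\ne0$, the line $a^*$ contains no point defined over $\C$.

Let $V_2$ be a curve. Each point of $a^*\cap V_2$ is generic on $V_2$, so it defines an embedding of $\C(V_2)$, which extends to $\G$. By biduality, $a^*$ is tangent to $V_2$ only if $V_1=V_2$. In that case it is a generic tangent, touching only at $a$ and with multiplicity $2$. This gives the count, which is positive because $V_1\cup V_2$ is not a conic.

Let $V_2$ be the plane. Take any point of $a^*$ that is not algebraic over $\F$. It lies on no curve defined over $\C$, so it can serve as $\iota(b)$. If $b^*$ is transcendental over the field of the point $b$, then we can choose $\iota(b^*)\ne a^*$. Otherwise the point $b$ is algebraic over the field of the line $b^*$, since both fields have transcendence degree $2$ by biduality. Then $\iota(b^*)=a^*$ is impossible.
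\end{proof}

\subsection{Equations along the parabolic curve}

Take a parabolic continuation, and choose the sign of $N$ so that $\theta_1=0$ at the origin. By~\eqref{eq-GC} and~\eqref{eq-theta}, we have $l_u=\kappa_1\tau_1\neq0$ and $l_v=n\kappa_1/s\ne0$ there. So $l=0$ defines a formal curve $v=v(u)$, the \emph{parabolic curve}. Along it, $(a,a^\perp,N)$ is the Frenet frame of $\alpha$ up to signs, and does not depend on $\iota$.

Since $K_u\neq0$ at the origin, $h$ is a power series in $K$. In particular, $h$ has a constant value $h_0=n/s^2\neq0$ on the parabolic curve. On this curve we use the parameter $\sigma$ with $d\sigma=\kappa_1du$, denote $d/d\sigma$ by a prime, and put
\[
x:=\cot\phi,\qquad w:=1+x^2,\qquad \tau:=\tau_1/h_0,\qquad z:=x\tau,\qquad k:=\kappa_1'/\kappa_1.
\]
Different base points give different values of $x$ at the origin. Differentiating $l=0$ and $x=\cot\phi$ along the curve, we get
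\begin{equation}\label{eq-along}
\frac{dv}{du}=-\frac\tau s,\qquad \phi_v=\frac{\kappa_1s}{\tau}\Bigl(1+\frac{x'}w\Bigr),\qquad n=\frac{h_0}w.
\end{equation}

\begin{lemma}\label{l-equations}
There are constants $A,B,D$ such that on the parabolic curve
\begin{gather}
(x^2+D)\,\tau=2x,\label{eq-1}\\
2x\,(k+\tau'/\tau)=3(x^2-1)-x'-2A\tau^2,\label{eq-2}\\
D\bigl(-2xx''+5x'^2+4(x^2+2)x'+3w^2\bigr)+2Az\bigl((3z-1)x'-5x^2-1-2A\tau^2\bigr)+2Bz^2=0.\label{eq-3}
\end{gather}
If $\tau$ is constant, then so are $x$ and $k$. If $\tau$ is nonconstant, then so is $x$.
\end{lemma}

\begin{proof}
A homothety makes $h_0=1$ without changing $\sigma,x,\tau,k$. We move away from a point of the parabolic curve along the line $v=\const$, using the increment $\delta$ of $\phi$ as a parameter. The symbols $x,w,\tau,k$ and their derivatives denote the values at the initial point. Put $M:=\phi_v/(\kappa_1s)$. By~\eqref{eq-GC} and~\eqref{eq-theta}, and since $\cos\theta_1=1+O(\delta^2)$,
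\begin{align*}
l_\delta&=\tau+\tau'\delta+\tfrac12\tau''\delta^2+\bigl(k-x+(k'+w)\delta\bigr)\,l+O(\delta^3),\\
n_\delta&=lM+O(\delta^3),\qquad M_\delta=-(k+x)M+O(\delta).
\end{align*}
By~\eqref{eq-along}, initially $wn=1$ and $wM\tau=w+x'$. Write
\[
l=\tau\delta\,(1+l_1\delta+l_2\delta^2+\dots),\qquad wn=1+n_2\delta^2+n_3\delta^3+\dots,\qquad T:=\tau'/\tau.
\]
Comparing coefficients gives
\begin{align*}
2l_1&=T+k-x,& 3l_2&=\tfrac12(T^2+T')+(k-x)l_1+k'+w,\\
2n_2&=w+x',& 3n_3&=2n_2(l_1-k-x).
\end{align*}

Write the Weingarten relation as $1/h=1-(1-D)Y+AY^2+A_1Y^3+\dots$, where $Y:=K/h=ln/(l+n)$. Multiplying by $w(l+n)$, we get
\[
ws^2=wn+wl-(1-D)\,l\,wn+Al^2(1-wl)+A_1l^3+O(\delta^4).
\]
The left side equals $(\cos\delta+x\sin\delta)^2=1+2x\delta+(x^2-1)\delta^2-\frac43x\delta^3+O(\delta^4)$. The coefficient of $\delta$ gives~\eqref{eq-1}. The next two coefficients give
\begin{gather}
2xl_1+n_2+A\tau^2=x^2-1,\label{eq-order2}\\
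2xl_2+n_3-(1-D)\tau n_2+2A\tau^2l_1+(A_1-Aw)\tau^3=-\tfrac43x.\label{eq-order3}
\end{gather}
Equation~\eqref{eq-order2} is~\eqref{eq-2}.

Suppose that $x\equiv0$. Then $D=0$, so~\eqref{eq-3} is trivial. By~\eqref{eq-2}, $A\tau^2=-3/2$, so $\tau$ is constant. Then~\eqref{eq-order3} reads $-k/6-3k/2=\const$, so $k$ is constant.

Now let $x\not\equiv0$. The last two assertions follow from~\eqref{eq-1} and~\eqref{eq-2}. Substitute $k=2l_1-T+x$ and $(1-D)\tau=w\tau-2x$ into~\eqref{eq-order3} multiplied by $3$:
\begin{multline*}
x(T^2-T')+4x(l_1^2+l_1')-2xTl_1+(w+x')\bigl(T-l_1-\tfrac32w\tau+3x\bigr)\\
+6A\tau^2l_1+3(A_1-Aw)\tau^3+4x=0.
\end{multline*}
By~\eqref{eq-1} and~\eqref{eq-order2}, $T=(1-z)x'/x$ and $4xl_1=x^2-3-x'-2A\tau^2$. With these values and $B:=3A_1-3A(1-D)$, the left side becomes
\[
(2-z)\Bigl(-x''+\frac{5x'^2}{2x}+\frac{2(x^2+2)x'}x+\frac{3w^2}{2x}\Bigr)+\frac{A\tau^2}x\bigl((3z-1)x'-5x^2-1-2A\tau^2\bigr)+B\tau^3.
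\]
Since $2-z=D\tau/x$, multiplication by $2x^2/\tau$ gives~\eqref{eq-3}.
\end{proof}

\begin{lemma}\label{l-rational}
If $\tau_1$ is nonconstant and $V_2$ is a curve, then the coordinates of $b_v$ are rational functions on $V_2$.
\end{lemma}

\begin{proof}
Take two parabolic continuations with the same base point. It is a simple intersection point of $a^*$ and $V_2$, so they have the same series $x$. By~\eqref{eq-1}, $x^2+D=2h_0x/\tau_1$. Since $x$ is nonconstant, they have the same $h_0$, hence the same $n$ at the origin. The vector $\iota(b_v)$ is orthogonal to $\iota(b)$, lies in the plane given by $\iota(b^*)$, and has $N$-component $n\neq0$. So it is the same for both continuations. Thus $\iota(b_v)$ does not depend on how $\iota$ is extended from $\C(V_2)$ to $\G$, and the lemma follows.
\end{proof}

\section{Torsion of the generating curves}\label{sec-torsion}

\subsection{Nonconstant torsion}

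\begin{lemma}\label{l-two}
If $\tau_1$ is nonconstant, then there is only one base point. Consequently, $V_2$ is a line, or $V_1=V_2$ is a cubic.
\end{lemma}

\begin{proof}
The second claim follows from the first by Lemma~\ref{l-base}. Suppose that there are two base points. Let $x\neq y$ be the corresponding series $\cot\phi$, and let $\tau,A,B,D$ refer to $x$. By~\eqref{eq-1} and~\eqref{eq-2}, there are constants $\mu\ne0$, $A_2$, $D_2$ such that
\begin{gather}
y+D_2/y=\mu\,(x+D/x),\label{eq-xy}\\
(\log(x/y))'=3(x-y)-3(1/x-1/y)-2\tau^2(A/x-A_2/y).\label{eq-diff}
\end{gather}
We cannot have $y=\mu x$: otherwise the right side of~\eqref{eq-diff} grows as $3(1-\mu)x$ for $x\to\infty$, so $\mu=1$. In particular, $D$ and $D_2$ are not both zero. Exchanging $x$ and $y$ if necessary, assume that $D\neq0$.

\smallskip
\emph{Step 1: $xy$ is constant.} At a place of the field $\Omega(x,y)$ over $x=\infty$, equation~\eqref{eq-xy} gives either $y\to0$ or $y=\mu x(1+cx^{-2}+\dots)$. Consider the latter possibility. Here $c=D-D_2/\mu^2\ne0$, as otherwise $y=\mu x$. The left side of~\eqref{eq-diff} behaves as $2cx^{-3}x'$. The right side behaves as $3(1-\mu)x$ for $\mu\ne1$, and as $-3c/x$ for $\mu=1$. So $x'\sim\lambda x^4$ with $\lambda\ne0$, or $x'\sim-\frac32x^2$. The leading term of~\eqref{eq-3} is then $-3D\lambda^2x^8$ or $-\frac34Dx^4$ respectively, a contradiction.

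Thus $y\to0$ at every place over $x=\infty$. Hence $D_2\ne0$, and~\eqref{eq-xy} is reducible over $\Omega(x)$. Comparing degrees and poles in~\eqref{eq-xy}, we get $y=\varepsilon/x$ for a constant $\varepsilon\neq0$.

\smallskip
\emph{Step 2: there are just two possible equations for $x$.} Now~\eqref{eq-diff} reads
\[
x'=\lambda x^2+\lambda_0-\tau^2(A-A_2x^2/\varepsilon),\qquad \lambda:=\tfrac32(1+1/\varepsilon),\qquad\lambda_0:=-\lambda\varepsilon.
\]
If $x'$ had a double pole at $x^2=-D$, then $xx''$ would be the only term of~\eqref{eq-3} with a pole of order $5$. So $A-A_2x^2/\varepsilon=A(1+x^2/D)$, and
\[
x'=\lambda x^2+\lambda_0-\nu z,\qquad\nu:=2A/D.
\]
Substitute this into~\eqref{eq-3} divided by $D$. Use the identities $x\,dz/dx=D\tau^2=z(2-z)$ and $x^2z=2x^2-Dz$. The terms with $\nu^2$ cancel, and we obtain
\begin{multline*}
(\lambda+1)(\lambda+3)x^4+\bigl(6\lambda\lambda_0+8\lambda+4\lambda_0+6-\nu(2\lambda+18)\bigr)x^2+(\lambda_0+1)(5\lambda_0+3)\\
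+\nu\bigl((\lambda+9)D-7\lambda_0-9\bigr)z+\const\cdot z^2=0.
\end{multline*}
The functions $x^4,x^2,1,z,z^2$ are linearly independent. Hence
\begin{equation}\label{eq-exotic}
(\lambda,\lambda_0,\nu,D)=\bigl(-3,-1,-\tfrac13,\tfrac13\bigr)\qquad\text{or}\qquad\bigl(-1,-\tfrac35,-\tfrac1{20},\tfrac35\bigr).
\end{equation}
In both cases $\varepsilon=-D$. So $y$ is determined by $x$, and there are only two base points. By Lemma~\ref{l-base}, $V_2$ is a curve, and Lemma~\ref{l-rational} applies.

\smallskip
\emph{Step 3: both equations are impossible.} From~\eqref{eq-exotic}, \eqref{eq-1}, and~\eqref{eq-2} we get $x'=x(2\lambda-\nu\tau^2)/\tau$ and
\[
(1-z)^2=1-D\tau^2,\qquad d\sigma=\frac{d\tau}{(1-z)(2\lambda-\nu\tau^2)},\qquad d\log(\kappa_1^2\tau)=\frac{-6\,d\tau}{\tau(2\lambda-\nu\tau^2)}.
\]
The last form has simple poles with rational residues, so $\kappa_1$ is an algebraic function of $\tau$. Consider a place $\tau=\tau_0$ with $\tau_0^2=2\lambda/\nu$, which equals $18$ or $40$. There $(1-z)^2$ equals $-5$ or $-23$, the function $w$ is finite and nonzero, and $x'=0$. The residue of $d\log\kappa_1^2$ is $3/(2\lambda)<0$, so $\kappa_1$ has a pole.

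By~\eqref{eq-along}, $\kappa_2^2=n^2+\phi_v^2$ is an algebraic function of $\tau$ with a pole at this place. In particular, it is nonconstant. By Lemma~\ref{l-rational}, it is a rational function on $V_2$. Hence $b$ and $b_v$, taken along the parabolic curve, are algebraic functions of $\tau$. So are $N$ and $b^\perp$, because $b_v=nN+\phi_vb^\perp$, $b\times b_v=\phi_vN-nb^\perp$, and $\kappa_2\ne0$. Since $a=b\cos\phi-s\,b^\perp$, the Frenet frame of $\alpha$ is an algebraic function of $\tau$.

The matrix of the Frenet equations has the entries $\pm d\sigma$ and $\pm(\tau_1/\kappa_1)\,d\sigma$, and $\tau_1/\kappa_1\to0$ at our place. So its residue has the eigenvalues $0$ and $\pm i\varrho$, where $\varrho$ is the residue of $d\sigma$. We compute
\[
(i\varrho)^2=-\frac1{8\lambda\nu(1-z)^2}=\frac1{40}\quad\text{or}\quad\frac5{46}.
\]
Neither number is the square of a rational. This contradicts Lemma~\ref{l-exponent} from the appendix.
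\end{proof}

\begin{lemma}\label{l-planar}
If $\tau_1$ is nonconstant, then $V_2$ is not a line.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is horizontal. Take $e=a$ and $f=(f_1,f_2,0)$, and regard $(f_1:f_2)$ as a point of the projective line over $\overline\F$. Call a point or a form \emph{fixed} if it is defined over $\C$. Now $P$ is a linear form, $G=f_1^2+f_2^2$, $W=G-(a\cdot f)^2$, and $Q=a_3q$. By Lemma~\ref{l-rational}, $q$ is a rational homogeneous function of degree $3$ with real coefficients. The three zeros of $PW$ are distinct, since $W$ has determinant $a_3^2\ne0$ and the zero of $P$ is the base point. None of them is fixed, because $\alpha$ is non-planar.

The rational functions $h^2$ and $K$ on the line satisfy an irreducible polynomial relation over $\F$. Normalize one of its coefficients to $1$ and differentiate it in $u$ and along the line. Since $dh\wedge dK=0$, all its coefficients are constant. By L\"uroth's theorem, $\C(h^2,K)=\C(t)$ for a rational function $t$ on the line. At each zero or pole of $K$ or $h$, the value of $t$ is constant.

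At a zero of $W$ we have $\ord K=-2$, while $\ord h^2$ is odd and at least $-3$. So $t$ is unramified there. The other poles of $K$ are the poles of $q$, where $\ord h^2=2\ord K$. The ratio of these two orders is the same at all points of a fiber of $t$. Hence the fiber through a zero of $W$ consists of zeros of $W$, and $\deg t\le2$.

We show that $s^2=W/G$ must be a function of $t$ with constant coefficients. By Lemma~\ref{l-helices}, this contradicts $\tau_1\ne\const$. Note that the critical values of $W/G$ on the line are $1$ and $a_3^2$.

\smallskip
\emph{Case $\deg t=1$.} Write $t=T_1/T_0$ with linear forms $T_0,T_1$. Each of $W$, $P$, $Q$, and $GP+Q$ has its zeros and poles at constant values of $t$. So it equals a scalar from $\overline\F$ times a homogeneous function of $T_0,T_1$ with complex coefficients. Evaluating at the zero of $P$, we see that the scalars for $Q$ and $GP+Q$ have a constant ratio. So $G$ has the same form, and $s^2=\Lambda S(t)$ with $\Lambda\in\overline\F$ and $S\in\C(t)$. Then $1/\Lambda$ is a critical value of $S$, hence constant.

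\smallskip
\emph{Case $\deg t=2$.} The involution preserving $t$ lifts to a linear map $J$ with eigenvalues $\pm1$. Denote its action on forms by a superscript. It exchanges the zeros of $W$, so $W^J=W$. Then $(Pq)^J=Pq$. Replacing $J$ by $-J$ if necessary, we also have $(GP+Q)^J=GP+Q$.

The zero of $P$ is a simple zero of $K$, so $J$ takes it to a different simple zero of $K$. Hence $P^J=\lambda L$ and $q=LR$, where $\lambda\in\overline\F$ and $L$ is a fixed linear form. Here $R$ is fixed, has degree $2$, is finite and nonzero at $L=0$, and satisfies $R^J=R$. The invariance of $GP+Q$ reads
\[
a_3R\,(L-P/\lambda)=\lambda LG^J-GP.
\]
The right side is an anti-invariant cubic form, so it is divisible by $L-P/\lambda$. Thus $R$ is a quadratic form. For $M:=\lambda G-a_3R$, the same equation reads $PM=\lambda LM^J$. So $M=a_3LL_0$ for a linear form $L_0=L_0^J$. Evaluating at $L=0$, we see that $\lambda/a_3$ is constant. Hence $L_0$ is fixed.

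Suppose that $L_0\ne0$. The invariant quadratic forms make up a plane containing $R$, $L_0^2$, and $PL$. If $R$ and $L_0^2$ spanned it, then its member $PL$ vanishing at $L=0$ would be proportional to a fixed form, which is false. So $R=\const\cdot L_0^2$, and $L_0$ divides $G$. Then the real cubic $q$ has a multiple non-real root, which is impossible.

Thus $a_3R=\lambda G$. So $L$ is real, and after a rotation we may assume that it is proportional to $f_2$. The zeros of $G$ form a fiber of $t$, so we may take $t=\Lambda W/G$ with $\Lambda\in\overline\F$. The function $h=G(P+\lambda L)/W^{3/2}$ vanishes at the zero of the invariant form $P+\lambda L$, which is a critical point of $t$. Hence $\Lambda$ or $\Lambda a_3^2$ is constant. In the first case we are done. In the second, note that the value $\Lambda(a_2^2+a_3^2)$ of $t$ at the zero $(1:0)$ of $K$ is constant too. So $a_2/a_3$ is constant and $\alpha$ is planar, a contradiction.
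\end{proof}

\begin{lemma}\label{l-cubic}
If $\tau_1$ is nonconstant, then $V_1=V_2$ cannot be a cubic.
\end{lemma}

\begin{proof}
Assume the contrary. Along the parabolic curve, $f$ is the \emph{tangential point} of $e$, that is, the third intersection point of the cubic with its tangent at $e$. So $x^2=(e\cdot f)^2/W$ is a rational function of $e\in V_1$. By~\eqref{eq-1}, $x^2+D=2h_0x/\tau_1$. Differentiating, we see that the constants $h_0$ and $D$ lie in $\overline\F$, hence in $\C$. Thus $\tau_1$ is an algebraic function on the cubic. So are $\kappa_1$ and $p$, because $\tau_1/\kappa_1$ is, up to sign, the geodesic curvature of the spherical curve $a$. At a real smooth non-inflection point, $p/\tau_1$ is finite and nonzero.

By Lemma~\ref{l-real-cubic} from the appendix, $x$ vanishes at two distinct real smooth points $e_0$ and $e_1$. They are not inflection points, since they differ from their tangential points. By~\eqref{eq-1}, both are zeros of $p$ if $D\neq0$, and poles of $p$ if $D=0$. Lemma~\ref{l-leading}, with the curves exchanged, gives for $j=0,1$
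\[
q^2=C_j\,\frac{W(e_j,f)^3}{(f^*\!\cdot e_j)^2}\quad(D\ne0),\qquad\qquad q^2=C_j\,\frac{G^2\,W(e_j,f)}{(f^*\!\cdot e_j)^2}\quad(D=0),
\]
where $C_j$ are nonzero constants. Both $W(e_j,f)$ and $f^*\!\cdot e_j$ vanish to order $2$ at $f=e_j$, and $W(e_j,f)>0$ at the other real points.

If $D\neq0$, then $e_j$ is the only real smooth zero of $q$ for both values of $j$, which is absurd. If $D=0$, then $e_0$ and $e_1$ are poles of $q$, so the tangent at each of them passes through the other. But an irreducible cubic has no bitangents.
\end{proof}

\subsection{Constant torsion}

\begin{lemma}\label{l-constant}
If $\tau_1\neq0$ and $\tau_2$ are constant, then the surface has type \textup{(H)}.
\end{lemma}

\begin{proof}
Take a parabolic continuation. By Lemma~\ref{l-equations}, $x$ and $k$ are constant on the parabolic curve. By~\eqref{eq-along}, so are $n$ and $dv/du\neq0$, and $\tan\theta_2=n/\phi_v$ is a nonzero constant multiple of $1/\kappa_1$. Since $(1/\kappa_1)_u=-k$, the function $\tan\theta_2$ is linear in $v$ along the curve.

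On the other hand, by~\eqref{eq-theta}, $\theta_{2u}=0$ and $\theta_{2v}=\tau_2-nx$ is constant on the curve. So both $d\tan\theta_2/dv$ and $(1+\tan^2\theta_2)^{-1}d\tan\theta_2/dv$ are constant. Hence $\tan\theta_2$ is constant, and therefore so are $\kappa_1$ and $\kappa_2^2=n^2+\phi_v^2$.

Thus $\alpha$ is a helix. Along the parabolic curve, $b=a\cos\phi+s\,a^\perp$ has constant coordinates in the Frenet frame of $\alpha$. So $b$ makes a constant angle with the axis of $\alpha$. These conclusions are algebraic differential equations over $\C$ for each curve separately, hence they hold for the original curves. So $\beta$ is a helix or a circle whose axis is parallel to that of $\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{th-main}.

\section{Open problems}

The reality of the curves and the positivity of the metric were used in Lemmas~\ref{l-conic}, \ref{l-planar}, and~\ref{l-cubic}. One can ask for the corresponding list in Minkowski space and over the complex numbers.

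It would also be interesting to classify translational Weingarten surfaces in simply isotropic geometry. The two solutions~\eqref{eq-exotic} were excluded only in the last step, by the Euclidean Frenet equations. We do not know whether they correspond to surfaces in isotropic space.

Finally, one can try to extend the method to Weingarten surfaces swept out by a curve under a general rigid motion, and to hypersurfaces that are sums of several curves.

\appendix

\section{Two auxiliary facts}

For completeness, we include the proofs of two elementary statements used in Section~\ref{sec-torsion}.

\begin{lemma}\label{l-exponent}
Let $\Phi$ be a $3\times3$ matrix of Puiseux series in $y$ with constant nonzero determinant. Suppose that $y\Phi_y=M\Phi$, where $M$ contains no negative powers of $y$ and $M(0)$ has a one-dimensional kernel. Then $M(0)$ has a nonzero rational eigenvalue.
\end{lemma}

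\begin{proof}
Each column of $\Phi$ has a leading term $cy^m$ with $c\ne0$ and rational $m$, and then $M(0)c=mc$. If $m=0$ for all three columns, then their leading vectors are proportional. So $\det\Phi$ has zero constant term, a contradiction.
\end{proof}

\begin{lemma}\label{l-real-cubic}
An irreducible real cubic in the projective plane has two distinct real smooth points that are orthogonal, as directions in $\R^3$, to their tangential points.
\end{lemma}

\begin{proof}
We use the classical description of real cubics. There is a real inflection point. The component of the real smooth locus containing it is a group with this point as zero, and the tangential point of $\xi$ is $-2\xi$. The group is $\R/\mathbb{Z}$ if the cubic is smooth or has an isolated node, and is $\R$ otherwise. The closure of the component is a non-contractible loop in the real projective plane.

Lift the component to a path $e(\xi)$, $\xi\in\R$, on the unit sphere, and put $g(\xi):=e(\xi)\cdot e(-2\xi)$. Then $g(0)=1$. In the first case $e(\xi+1)=-e(\xi)$, so $g(\pm1/3)=-1$. In the second case $e(+\infty)=-e(-\infty)$, so $g(\pm\infty)=-1$. In either case $g$ has a zero on each side of $0$, and these give distinct points of the cubic.
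\end{proof}

\begin{thebibliography}{99}

\bibitem{YSP} K.~Yorov, M.~Skopenkov, H.~Pottmann, Surfaces of constant principal-curvatures ratio in isotropic geometry, arXiv:2307.05968.

\bibitem{Beltrami} E.~Beltrami, Risoluzione di un problema relativo alla teoria delle superficie gobbe, Ann. Mat. Pura Appl. 7 (1865).

\bibitem{Dini} U.~Dini, Sulle superficie gobbe nelle quali uno dei due raggi di curvatura principale \`e una funzione dell'altro, Ann. Mat. Pura Appl. 7 (1865).

\bibitem{DGV} F.~Dillen, W.~Goemans, I.~Van de Woestyne, Translation surfaces of Weingarten type in 3-space, Bull. Transilv. Univ. Bra\c{s}ov, Ser. III, 1(50) (2008), 109--122.

\bibitem{BL} A.~Bueno, R.~L\'opez, Translation surfaces of linear Weingarten type, arXiv:1410.2510.

\bibitem{JLL} S.~D.~Jung, H.~Liu, Y.~Liu, Weingarten affine translation surfaces in Euclidean 3-space, Results Math. 72 (2017).

\bibitem{LP} R.~L\'opez, \'O.~Perdomo, Minimal translation surfaces in Euclidean space, J. Geom. Anal. 27 (2017), 2926--2937.

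\bibitem{HL-min} T.~Hasanis, R.~L\'opez, Classification and construction of minimal translation surfaces in Euclidean space, arXiv:1809.02759.

\bibitem{LM} R.~L\'opez, M.~Moruz, Translation and homothetical surfaces in Euclidean space with constant curvature, arXiv:1410.2512.

\bibitem{HL-K} T.~Hasanis, R.~L\'opez, Translation surfaces in Euclidean space with constant Gaussian curvature, arXiv:1809.02758.

\bibitem{Liu} H.~Liu, Translation surfaces with constant mean curvature in 3-dimensional spaces, J. Geom. 64 (1999), 141--149.

\bibitem{H19} T.~Hasanis, Translation surfaces with non-zero constant mean curvature in Euclidean space, J. Geom. 110 (2019), doi:10.1007/s00022-019-0476-0.

\bibitem{H21} T.~Hasanis, A characteristic property of circular cylinders (as cited in arXiv:2112.03614).

\bibitem{Kolchin} E.~R.~Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.

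\bibitem{BM} M.~Bialy, A.~E.~Mironov, Angular billiard and algebraic Birkhoff conjecture, Adv. Math. 313 (2017), 102--126.

\bibitem{Gl} A.~Glutsyuk, On polynomially integrable Birkhoff billiards on surfaces of constant curvature, J. Eur. Math. Soc. 23 (2021), 995--1049.

\end{thebibliography}

\end{document}
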